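\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in, letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vop}{\mathsf{vop}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\nerve}{\operatorname{nerve}}
\newcommand{\bd}[4]{\bigl[#1\,\begin{smallmatrix}#2\\#3\end{smallmatrix}\,#4\bigr]}

\begin{document}

\title{Recognizing CGW categories by transport of structure}
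\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergner, Shapiro, and Zakharevich showed that the classifying diagram of a reverse CGW category is a pointed stable double Segal space, and they proved a converse. In this paper, we give a short proof of both results. It rests on one observation: in a double category with shared isomorphisms, a diagram can be transported along any family of isomorphisms out of its objects.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Campbell and Zakharevich \cite{CZ} introduced CGW categories in order to treat finite sets and varieties by the methods that Quillen used for the $K$-theory of exact categories. They are double categories in which each morphism of one kind has a complement of the other kind. Pointed stable double Segal spaces have a different origin. Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer \cite{BOORSobj} showed that their $S_\bullet$-constructions account for all reduced 2-Segal spaces. The two notions were recently compared by Bergner, Shapiro, and Zakharevich \cite{BSZ}, and our purpose is to simplify the proof of their theorem.

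\subsection{The comparison theorem}

When the horizontal and vertical isomorphisms of a double category $\D$ agree, the $(m\times n)$-grids of squares in $\D$ form a groupoid. The nerves of these groupoids make up the \emph{classifying diagram} $N^\square\D$, a two-variable version of a construction of Rezk \cite{Rezk}. The two theories orient vertical morphisms in opposite ways, so the comparison is stated for \emph{reverse} CGW categories. These are the $\D$ whose vertical opposite $\D^\vop$ admits a CGW structure.

\begin{theorem}[{\cite[Theorem 1.5 and \S7.3]{BSZ}}]\label{main}
Let $\D$ be a double category.
\begin{itemize}
\item If $\D$ is a reverse CGW category, then $N^\square\D$ is a pointed stable double Segal space.
\item Suppose that $\D$ has shared isomorphisms, monic horizontal morphisms, and epic vertical morphisms. If $N^\square\D$ is a pointed stable double Segal space, then $\D$ is a reverse CGW category.
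\end{itemize}
\end{theorem}

\subsection{Transport of structure}

In \cite{BSZ}, the Segal condition comes from a classifying triple category, and stability from a comparison between two kinds of lifting property in a 2-category with a tensored interval. We use neither. A diagram in $\D$ can be conjugated by isomorphisms chosen freely at its objects, so restriction to a subdiagram is an isofibration of groupoids. An isofibration is an equivalence exactly when its fibers are contractible. For the maps that define stability and pointedness, contractibility of the fibers is just what the CGW axioms assert. The same transport gives a short passage to the original definition by kernels and cokernels, so we need no result from \cite{BSZ} or \cite{CZ}. The further descriptions by lifting properties in \cite{BSZ} are separate statements, which we do not treat.

The ingredients have precedents. Shared isomorphisms appear in the work of Sarazola and Shapiro \cite[\S2]{SS}. Moving vertical morphisms along horizontal isomorphisms is the horizontal invariance of Grandis and Par\'e \cite[\S2.4]{GP}; see \cite[Definition 2.7.7]{Stepan} for a strict version. Isofibrations are used to compute homotopy pullbacks of groupoids of diagrams in \cite[Theorem 2.10]{Dyckerhoff} for proto-abelian categories, and in \cite[\S2]{BOORScomp} for exact categories. The latter is the closest model for our argument. Calle and Sarazola \cite{CS} prove a related 2-Segal theorem for isostable squares categories.

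\subsection{Outline of the paper}

Section~\ref{transportsection} contains the transport lemma and its consequences. In Section~\ref{cgwsection}, we state the axioms for reverse CGW categories and match them with the original definition. We prove Theorem~\ref{main} in Section~\ref{comparisonsection}. A reader content with Definition~\ref{reversecgw} can skip Section~\ref{kernelsection}.

\section{Diagrams in double categories with shared isomorphisms}\label{transportsection}

In this section, we set up groupoids of diagrams and show that they behave well under restriction.

\subsection{Shared isomorphisms}

Our double categories are small and strict, and a square need not be determined by its boundary. A square
\[ \begin{tikzcd}
A \rar{f} \dar[swap]{u} \ar[phantom]{dr}{\sigma} & B \dar{v} \\
C \rar[swap]{g} & D
\end{tikzcd} \]
has \emph{top} $f$, \emph{bottom} $g$, and \emph{sides} $u$ and $v$; we write its boundary as $\bd{u}{f}{g}{v}$. The composite $\sigma|\tau$ has $\sigma$ to the left of $\tau$, and $\sigma/\tau$ has $\sigma$ above $\tau$. The identity squares for these two compositions are $1_u$ and $1^f$. The \emph{transpose} $\D^t$ exchanges the horizontal and vertical directions of $\D$.

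\begin{definition}\label{shared}
A double category $\D$ \emph{has shared isomorphisms} if its groupoids of horizontal and of vertical isomorphisms are identified, by an identity-on-objects isomorphism $\varphi$, so that the following holds.\footnote{This is the definition of \cite{SS}. In \cite[Definition 4.1]{BSZ}, $\varphi$ is only said to be a family of bijections, but it can then be normalized to a functor. Put $z=\varphi(1)$. The square $\bd{\varphi(lh)}{h}{1}{\varphi(l)}$ gives $\varphi(l)\varphi(h)=z\varphi(lh)$. Identity squares show that $z$ commutes with all vertical morphisms and $\varphi^{-1}(1)$ with all horizontal ones. Hence $h\mapsto z^{-1}\varphi(h)=\varphi(h\varphi^{-1}(1))$ is a functor with the same properties.} If $u$ and $v$ are isomorphisms, or if $f$ and $g$ are, then there is exactly one square with boundary $\bd{u}{f}{g}{v}$ when $vf=gu$, and there is none otherwise.
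\end{definition}

The equation $vf=gu$ is read in the horizontal category in the first case, and in the vertical category in the second. For the rest of this section, $\D$ has shared isomorphisms. We write $\G$ for the common groupoid. A \emph{$\J$-diagram} is a double functor $\J\to\D$.

\begin{definition}\label{natiso}
A \emph{natural isomorphism} $\theta\colon X\to X'$ of $\J$-diagrams is a family of isomorphisms $\theta_j\colon X(j)\to X'(j)$ such that
\begin{align}
X'(e)&=\theta_j\,X(e)\,\theta_i^{-1} &&\text{for each horizontal or vertical $e\colon i\to j$,}\label{edges}\\
X'(\sigma)&=\theta_u^{-1}\,|\,X(\sigma)\,|\,\theta_v &&\text{for each square $\sigma$ with sides $u$ and $v$.}\label{squares}
\end{align}
Here, for a vertical morphism $u\colon i\to j$, we let $\theta_u$ be the unique square $\bd{X(u)}{\theta_i}{\theta_j}{X'(u)}$. It exists by \eqref{edges}, and it has a horizontal inverse $\theta_u^{-1}$ by Definition~\ref{shared}. We write $\Iso(\J)$ for the groupoid of $\J$-diagrams and natural isomorphisms.
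\end{definition}

The uniqueness in Definition~\ref{shared} gives
\begin{equation}\label{functorial}
\theta_{u'u}=\theta_u/\theta_{u'},\qquad \theta_{1_j}=1^{\theta_j},
\end{equation}
and likewise for the inverses. Thus natural isomorphisms are the usual invertible horizontal transformations.

\begin{remark}\label{symmetric}
Vertical transformations give the same notion, as noted in \cite{SS,BSZ}. To see this, let $X(\sigma)$ be the square pictured above and consider the array
\[ \begin{matrix}
\gamma_A & 1^f & \gamma_B\\
1_u & X(\sigma) & 1_v\\
\gamma_C & 1^g & \gamma_D.
\end{matrix} \]
Each $\gamma$ is the unique square whose two inner edges are identities and whose two outer edges are the component of $\theta$ at that corner or its inverse. Composing the columns first gives the right-hand side of \eqref{squares}, and composing the rows first gives its vertical analogue.
\end{remark}

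\subsection{Transport and restriction}

The following lemma is the basis for everything else.

\begin{lemma}[Transport]\label{transport}
Let $X$ be a $\J$-diagram, and choose an isomorphism $\theta_j$ out of $X(j)$ for each object $j$. Then there is exactly one $\J$-diagram $X'$ for which $\theta$ is a natural isomorphism $X\to X'$.
\end{lemma}

\begin{proof}
We must define $X'$ by \eqref{edges} and \eqref{squares}. These formulas are conjugations, so they preserve composites and identities of morphisms, and horizontal composites and identities of squares. They preserve vertical composites and identities of squares by \eqref{functorial} and the interchange law.
\end{proof}

Recall that a functor $p$ between groupoids is an \emph{isofibration} if each morphism out of $p(x)$ lifts to a morphism out of $x$. A groupoid is \emph{contractible} if it is nonempty and has exactly one morphism from any object to any object. The next lemma is standard.

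\begin{lemma}\label{fibers}
An isofibration of groupoids is an equivalence if and only if its fibers are contractible.
\end{lemma}

\begin{proof}
Since morphisms lift, an isofibration $p$ is essentially surjective exactly when no fiber is empty. Given objects $x,y$ and a morphism $b\colon p(x)\to p(y)$, choose a lift $x\to x'$ of $b$. Composing with it identifies the morphisms $x'\to y$ in the fiber over $p(y)$ with the lifts $x\to y$ of $b$. So $p$ is fully faithful exactly when each nonempty fiber is contractible.
\end{proof}

\begin{corollary}\label{restriction}
\leavevmode
\begin{enumerate}
\item\label{isofib} For any sub-double category $\I\subseteq\J$, the restriction $\Iso(\J)\to\Iso(\I)$ is an isofibration.
\item\label{glue} If $\J$ is the pushout of sub-double categories $\J_1$ and $\J_2$ over their intersection $\J_0$, then
\[ \Iso(\J)\longrightarrow\Iso(\J_1)\times_{\Iso(\J_0)}\Iso(\J_2) \]
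is an isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
For \eqref{isofib}, extend a natural isomorphism out of $X|_\I$ by identities at the remaining objects of $\J$, and transport $X$. The functor in \eqref{glue} is bijective on objects by the universal property of $\J$. By Lemma~\ref{transport}, the morphisms out of $X$ and the morphisms out of its image are both just the families of isomorphisms out of the objects $X(j)$. So the functor is also bijective on morphisms.
\end{proof}

\section{CGW categories}\label{cgwsection}

In this section, we recall the two forms of the CGW axioms and check that they agree.

\subsection{Reverse CGW categories}

The \emph{span} of a square consists of its top and left side, and its \emph{cospan} consists of its bottom and right side. A \emph{zero object} is an object that is horizontally initial and vertically terminal.

\begin{definition}[{\cite[\S5.3]{BSZ}}]\label{reversecgw}
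A \emph{reverse CGW category} is a double category satisfying the following axioms.
\begin{itemize}
\item[(I$'$)] It has shared isomorphisms.
\item[(M$'$)] Horizontal morphisms are monic and vertical morphisms are epic.
\item[(Z$'$)] There is a zero object.
\item[(K$''$)] Each span and each cospan extends to a square. Any two extensions are related by a unique natural isomorphism that is the identity at the three given corners.
\end{itemize}
\end{definition}

\subsection{Kernels and cokernels}\label{kernelsection}

For a double category $\C$, let $\mathcal S(\C)$ be the category of vertical morphisms and squares, composed horizontally. Let $\mathcal T(\C)$ be the category whose objects are horizontal morphisms, and whose morphisms $m\to m'$ are pairs $(a,g)$ of horizontal morphisms with $a$ invertible and $gm=m'a$. Each has a \emph{codomain functor} to the horizontal category, which takes a square to its bottom and $(a,g)$ to $g$.

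\begin{definition}[{\cite[Definition 2.5]{CZ}, \cite[Definition 5.2]{BSZ}}]\label{cgw}
A \emph{CGW structure} on $\C$ consists of an identity-on-objects isomorphism $\varphi$ from the horizontal to the vertical isomorphisms, and equivalences $k\colon\mathcal S(\C)\to\mathcal T(\C)$ and $c\colon\mathcal S(\C^t)\to\mathcal T(\C^t)$ commuting with the codomain functors, subject to the following axioms.
\begin{itemize}
\item[(Z)] Some object $\varnothing$ is both horizontally and vertically initial.
\item[(I)] For each horizontal isomorphism $h$ there are squares
\[ \alpha_h\colon\bd{\varphi(h)}{h}{1}{1},\qquad \beta_h\colon\bd{1}{1}{h}{\varphi(h)},\qquad \bd{1}{h}{1}{\varphi(h)^{-1}},\qquad \bd{\varphi(h)}{1}{h^{-1}}{1}. \]
\item[(M)] All morphisms of both kinds are monic.
\item[(K)] Each vertical morphism $v$ is the right side of a unique square with top left corner $\varnothing$ and bottom $k(v)$. The same holds for $c$ in $\C^t$.
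\end{itemize}
\end{definition}

As in \cite{BSZ}, we leave out axiom (A) of \cite{CZ}. The definitions cited spell out the compatibility with codomains only on objects. It is understood for morphisms as well, and is so used in the proof of \cite[Lemma 2.9]{CZ}. The next result is \cite[Proposition 5.6]{BSZ}, whose proof relies on that lemma. We prove it directly.

\begin{proposition}\label{twodefinitions}
A double category $\C$ admits a CGW structure if and only if $\C^\vop$ is a reverse CGW category.
\end{proposition}

\begin{proof}
Reverse the vertical morphisms, replacing $\varphi(h)$ by $\varphi(h)^{-1}$. The axioms for $\C^\vop$ then say that $\C$ satisfies (I$'$), (M), (Z), and the following.
\begin{itemize}
\item[(K$'$)] A composable top and right side, or a composable left side and bottom, extend to a square, uniquely up to a unique natural isomorphism fixing the three given corners.
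\end{itemize}
So we may assume (M) and (Z). By Remark~\ref{symmetric}, both sets of axioms are invariant under transposition, and we prove only one of each pair of transposed claims.

For morphisms of the same kind, write $m\sim m'$ if $m=m'a$ for an isomorphism $a$. By (M), there is exactly one morphism $m\to m'$ over $g$ in $\mathcal T(\C)$ if $gm\sim m'$, and none otherwise. Hence a fully faithful $k$ commuting with codomains amounts to a codomain-preserving assignment $v\mapsto k(v)$ with the following property.
\begin{itemize}
\item[$(*)$] There is exactly one square with sides $u,v$ and bottom $g$ if $g\,k(u)\sim k(v)$, and none otherwise.
\end{itemize}

Suppose that $\C$ has a CGW structure. By the transpose of $(*)$, a square is determined by its top, bottom, and right side. In particular, a square whose top and bottom are identities has equal sides. Now let $f$ and $g$ be horizontal isomorphisms. If $\sigma$ has boundary $\bd{u}{f}{g}{v}$, then $\beta_f/\sigma/\alpha_g$ has identities at top and bottom, so $\varphi(g)u=v\varphi(f)$. Conversely, if this equation holds, then $(1_u/\beta_g)\,|\,(\alpha_f/1_v)$ has that boundary. This proves (I$'$).

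For (K$'$), take a left side $u$ and a bottom $g$. Since $k$ is essentially surjective, $l\,k(w)\sim g\,k(u)$ for some vertical morphism $w$ and isomorphism $l$. Put $v=lw$. The square $\bd{w}{1}{l}{v}$ shows that $k(v)\sim g\,k(u)$, so $(*)$ gives an extension $\sigma$ with right side $v$. If $\sigma'$ is another extension, with right side $v'$, then $k(v)\sim k(v')$. By $(*)$, there is a unique square $\tau$ with sides $v,v'$ and bottom $1$; it is horizontally invertible, and $\sigma|\tau=\sigma'$. Thus the top of $\tau$ is the unique isomorphism at the top right corner that transports $\sigma$ to $\sigma'$.

Now suppose that $\C$ satisfies (I$'$) and (K$'$). Axiom (I) is a special case of (I$'$). By (K$'$), two squares with the same sides $u,v$ and the same bottom differ by transport along an isomorphism $b$ at the top right corner, with $vb=v$. Then $b=1$ by (M), which gives the uniqueness in $(*)$.

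Call $m$ and $v$ \emph{complementary} if they are the bottom and right side of a square with top left corner $\varnothing$. Morphisms out of $\varnothing$ are unique, so (K$'$) and Lemma~\ref{transport} show that the complements of any $v$ form exactly one $\sim$-class, as do the complements of any $m$. Choose a complement $k(v)$ of each $v$. Then (K) holds, and every $m$ satisfies $m\sim k(v)$ for some $v$, so it remains to finish the proof of $(*)$. Given a square with sides $u,v$ and bottom $g$, paste it to the right of the square defining $k(u)$. The result shows that $g\,k(u)$ is complementary to $v$, so $g\,k(u)\sim k(v)$. Conversely, if $g\,k(u)\sim k(v)$, extend $u$ and $g$ to a square, with right side $v'$. Both $v$ and $v'$ are complementary to $g\,k(u)$. Hence $v\sim v'$, and transport at the top right corner replaces $v'$ by $v$.
\end{proof}

\section{Classifying diagrams as pointed stable double Segal spaces}\label{comparisonsection}

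In this section, we apply Corollary~\ref{restriction} to grids and deduce the main theorem.

\subsection{Classifying diagrams}

By a space we mean a simplicial set.

\begin{definition}[{\cite{BOORSobj}, \cite[\S\S6.4, 7.1]{BSZ}}]\label{psdss}
Let $Y$ be a bisimplicial space, with horizontal index written first.
\begin{itemize}
\item It is a \emph{double Segal space} if the Segal maps
\[ Y_{m,n}\to Y_{1,n}\times_{Y_{0,n}}\cdots\times_{Y_{0,n}}Y_{1,n} \qquad (m\ge2,\ n\ge0) \]
and their analogues in the second variable are weak equivalences.
\item It is \emph{stable} if the span map $Y_{1,1}\to Y_{0,1}\times_{Y_{0,0}}Y_{1,0}$ and the cospan map $Y_{1,1}\to Y_{1,0}\times_{Y_{0,0}}Y_{0,1}$ are weak equivalences.
\item It is \emph{pointed} by a map $Z\to Y_{0,0}$ if $Z$ is weakly contractible and the maps
\[ Z\times_{Y_{0,0}}Y_{1,0}\xrightarrow{\ \mathrm{target}\ }Y_{0,0},\qquad Y_{0,1}\times_{Y_{0,0}}Z\xrightarrow{\ \mathrm{source}\ }Y_{0,0} \]
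are weak equivalences. The first pullback is formed along the source map, and the second along the target map.
\end{itemize}
\end{definition}

These pullbacks are written as strict ones in \cite{BSZ}, and are homotopy pullbacks in \cite{BOORSobj}. Our proof covers both readings.

Let $[m]\boxtimes[n]$ be the double category freely generated by a grid of squares with $m$ columns and $n$ rows.

\begin{definition}[{\cite[\S\S6.4, 7.1]{BSZ}}]
If $\D$ has shared isomorphisms, its \emph{classifying diagram} is given by
\[ (N^\square\D)_{m,n}=\nerve\Iso([m]\boxtimes[n]). \]
Unless we say otherwise, we take $Z$ to be the nerve of the full subgroupoid of $\G$ on the zero objects.
\end{definition}

We use two standard facts. First, the nerve preserves pullbacks, and a functor between groupoids is an isofibration or an equivalence exactly when its nerve is a Kan fibration or a weak equivalence, respectively \cite[\S2]{Hollander}. Second, weak equivalences of simplicial sets are preserved by pullback along Kan fibrations, and a pullback along a Kan fibration is a homotopy pullback \cite[Chapter 13]{Hirschhorn}.

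\subsection{Recognizing reverse CGW categories}

The conditions of Definition~\ref{psdss} can now be read off one at a time. Axiom (M$'$) plays no part.

\begin{proposition}\label{dictionary}
Let $\D$ have shared isomorphisms, and let $Y=N^\square\D$. All the pullbacks in Definition~\ref{psdss} are homotopy pullbacks, and the following hold.
\begin{enumerate}
\item\label{segal} The Segal maps of $Y$ are isomorphisms.
\item\label{stable} $Y$ is stable if and only if $\D$ satisfies \textup{(K$''$)}.
\item\label{pointed} Let $Z\to Y_{0,0}$ be any map from a weakly contractible space, and let $O$ be the image of a vertex $z$ of $Z$. Then this map makes $Y$ pointed if and only if $O$ is a zero object.
\end{enumerate}
\end{proposition}

\begin{proof}
Each pullback is taken along a restriction to a sub-double category. Such a map is a Kan fibration by Corollary~\ref{restriction}\eqref{isofib}, which proves the first claim.

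For \eqref{segal}, a grid is glued from its columns, and also from its rows. Apply Corollary~\ref{restriction}\eqref{glue} repeatedly.

For \eqref{stable}, let $\I\subseteq[1]\boxtimes[1]$ be the span or the cospan. It is glued from two morphisms along one object, so Corollary~\ref{restriction} identifies the corresponding stability map with the nerve of the isofibration $\Iso([1]\boxtimes[1])\to\Iso(\I)$. The fiber over an $\I$-diagram consists of its extensions to a square and the natural isomorphisms fixing the three given corners. Axiom (K$''$) says precisely that these fibers are contractible, so Lemma~\ref{fibers} applies.

For \eqref{pointed}, let $\mathcal P$ be the groupoid of horizontal morphisms out of $O$ and natural isomorphisms fixing the source. The inclusion $\nerve\mathcal P\to Z\times_{Y_{0,0}}Y_{1,0}$ is a weak equivalence, being the pullback of $\{z\}\to Z$ along a Kan fibration. So the first pointedness map is a weak equivalence exactly when the target functor $\mathcal P\to\G$ is an equivalence. This functor is an isofibration by Lemma~\ref{transport}, and its fiber over $A$ is the discrete set of horizontal morphisms $O\to A$. By Lemma~\ref{fibers}, it is an equivalence exactly when $O$ is horizontally initial. In the same way, the second map is a weak equivalence exactly when $O$ is vertically terminal.
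\end{proof}

\begin{remark}
Part \eqref{stable} replaces \cite[\S7.2]{BSZ}. The pasting at the end of that section is an instance of transport, used there to build a retraction. As written, that retraction goes in the opposite direction to the one required, which would make the cylinder on a square, with eight objects, a retract of a double category with five. Lemma~\ref{fibers} supplies the implication for which it was needed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{twodefinitions}, we may use Definition~\ref{reversecgw}. In both statements $\D$ satisfies (I$'$) and (M$'$). By Proposition~\ref{dictionary}, $N^\square\D$ is a double Segal space, and it is stable exactly when (K$''$) holds. If (Z$'$) holds, then the zero objects form a contractible groupoid, because initial objects are uniquely isomorphic. So $N^\square\D$ is pointed by Proposition~\ref{dictionary}\eqref{pointed}. Conversely, if $N^\square\D$ is pointed by any map $Z\to(N^\square\D)_{0,0}$, the same result gives (Z$'$).
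\end{proof}

We conclude with the form in which the converse appears in \cite[\S7.3]{BSZ}.

\begin{corollary}
For a pointed stable double Segal space $Y$, the following are equivalent.
\begin{enumerate}
\item $Y\cong N^\square\D$ for some reverse CGW category $\D$.
\item $Y\cong N^\square\D$ for some double category $\D$ satisfying \textup{(I$'$)} and \textup{(M$'$)}.
\end{enumerate}
\end{corollary}

\begin{proof}
The first condition contains the second. Under the second, $\D$ is a reverse CGW category by Theorem~\ref{main}.
\end{proof}

\end{document}
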